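\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bL}{\mathbf L}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\bm\sigma}
\newcommand{\Pw}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Multiple-radiofrequency dressed potentials without parasitic resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double wells formed by three radiofrequencies suffer from multiphoton avoided crossings, which limit their depth to one photon of the fundamental frequency. We show that all of these crossings can be closed simultaneously, at any drive strength and without the rotating-wave approximation. For any number of wells, with prescribed well and barrier energies, we construct a periodic waveform whose dressed potential has the intended avoided crossings and no others. The depth is then no longer set by the frequency spacing. For the symmetric double well we give every tone amplitude in closed form. Among waveforms in which no well has merged with a barrier, ours use the least power for the given splittings. No finite sum of two or more tones closes all the unwanted crossings, but the tones required decay exponentially. In a worked example, nine tones bring every parasitic splitting below 24~Hz, compared with about 4~kHz for three tones.
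\end{abstract}

\maketitle

\section{Introduction}

What can be learned from a quantum gas depends on the potential that holds it. Optical traps are flexible and magnetic traps are smooth. Dressing a magnetic trap with a radiofrequency (RF) field combines some of the advantages of both~\cite{Zobay,Perrin}.

Courteille \emph{et al.} proposed dressing with several frequencies at once, so that each tone writes one well or barrier into the potential~\cite{Courteille}. Harte \emph{et al.} realised such a multiple-radiofrequency (MRF) trap, a double well made from three tones, and confirmed its Floquet description by spectroscopy~\cite{Harte}. This trap has since been used to split two-dimensional gases coherently~\cite{Barker}, to form tunnel-coupled bilayers~\cite{Rydow} and to measure order-parameter statistics~\cite{Beregi26}. These experiments also use three tones, with potentials found by numerical Floquet calculations~\cite{Morgan,Beregi24}.

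The tones do not act independently. Each shifts the resonances of the others, and together they drive multiphoton processes~\cite{Luksch,Yuen} that open avoided crossings where none was intended. These parasitic crossings restrict the depth of the adiabatic potential to $\hbar\omega$, where $\omega$ is the common fundamental of the tones~\cite{Harte}. The restriction tightens as the wells approach each other. At the 50~kHz spacing of Ref.~\cite{Beregi24}, the parasitic crossings lie within a few micrometres of the atoms. Selected resonances of a driven two-level system have been suppressed by numerical pulse optimisation~\cite{Gagnon}, but we know of no MRF design that removes them all.

In this work we give such a design. We prescribe the frequency and splitting of each wanted crossing, and construct a waveform that realises these values exactly while closing every other crossing. We also prove that it minimises the RF power within a natural class. The work is theoretical, and the numbers in the example are evaluations of explicit formulae.

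The construction draws on integrable systems. The driven spin obeys the focusing Zakharov--Shabat equation~\cite{ZS}, and our waveforms are among its finite-gap potentials~\cite{Belokolos}. We generate them with a polynomial Lax vector, as in the dynamics of paired fermions~\cite{Yuzbashyan}. The elliptic members of this class are known as exactly solvable drives~\cite{Gangopadhyay,Bezvershenko}. Prescribing spectral data through a conformal map goes back to MacLane and to Marchenko and Ostrovskii~\cite{MacLane,MO,Eremenko}. Bertola and Tovbis minimised the intensity of finite-gap fields at fixed complex branch points~\cite{Bertola}. Our contribution is the exact design of traps in terms of their measurable splittings, and the corresponding bound on the power.

Section~\ref{sec:theory} sets out the Floquet description. We construct the general potential in Sec.~\ref{sec:design} and the double well in Sec.~\ref{sec:double}. Section~\ref{sec:power} treats the RF power, Sec.~\ref{sec:tones} the use of finitely many tones, and Sec.~\ref{sec:motion} atomic motion. We conclude in Sec.~\ref{sec:conclusions}.

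\section{Atoms in a periodic RF field}
\label{sec:theory}

\subsection{Spin dynamics}

Consider an atom of spin $F$ in the linear Zeeman regime, with an RF field perpendicular to the local static field. Its Hamiltonian is
\begin{equation}
V=\hbar\,\bb\cdot\mathbf F,\qquad \bb=(\Re\Omega(t),\,\Im\Omega(t),\,\delta).
\label{eq:H}
\end{equation}
The Larmor frequency $\delta=|g_F|\mu_B|\mathbf B_0(\mathbf r)|/\hbar$ carries the dependence on position. The smooth waveform
\begin{equation}
\Omega(t)=\sum_k\Omega_k e^{ik\omega t}
\end{equation}
has period $T=2\pi/\omega$ and mean power $\Pw=\langle|\Omega|^2\rangle$, where the brackets denote a time average. Passing to a frame rotating at a carrier frequency $\omega_c$ multiplies $\Omega$ by $e^{-i\omega_ct}$ and turns $\delta$ into the detuning.

Equation~(\ref{eq:H}) involves no rotating-wave approximation. In the quadrupole trap of Ref.~\cite{Harte} it holds on the symmetry axis, where the atoms collect. A real $\Omega$ describes linear polarisation, say along $x$, and the equation then holds throughout the plane $x=0$. For a linear quadrupole with the RF field along its axis, it holds everywhere.

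The evolution is a rotation, so it suffices to study the spin-$\frac12$ propagator,
\begin{equation}
i\dot U=\tfrac12\,\bb\cdot\bs\,U,\qquad U(0,\delta)=1 .
\label{eq:U}
\end{equation}
Both $U$ and the discriminant $\Delta(\delta)=\frac12\operatorname{tr}U(T,\delta)$ are entire functions of $\delta$. Integrating the Dyson series by parts gives the standard estimates
\begin{align}
U(T,\delta)&=e^{-i\delta T\sigma_z/2}+O\big(|\delta|^{-1}e^{|\Im\delta|T/2}\big),\label{eq:A1}\\
\Delta(\delta)&=\tfrac12\exp\Big[-\frac{iT}{2}\Big(\delta+\frac{\Pw}{2\delta}+o(\delta^{-1})\Big)\Big].\label{eq:A2}
\end{align}
The first holds as $|\delta|\to\infty$, and the second as $\delta\to i\infty$ with bounded real part.

\subsection{Adiabatic potentials and their crossings}

Suppose that the Bloch equation $\dot\bn=\bb\times\bn$ has a $T$-periodic unit solution $\bn(t,\delta)$ that is analytic for real $\delta$. Then
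\begin{equation}
U(T,\delta)=\pm\exp\big[-\tfrac i2\,\eps(\delta)T\,\bn(0,\delta)\cdot\bs\big]
\label{eq:floq}
\end{equation}
with $\eps$ analytic. The dressed state with projection $\widetilde m_F$ along $\bn$ sees the potential $\widetilde m_F\hbar\eps$, to which gravity is added. Taking the expectation of $U^{-1}\partial_\delta U=-\frac i2\int_0^TU^{-1}\sigma_zU\,dt$ in the state along $\bn(0,\delta)$ gives
\begin{equation}
\eps'(\delta)=\langle n_z\rangle .
\label{eq:HF}
\end{equation}

We call each real zero of $\Delta'$ a \emph{crossing}. It is \emph{closed} if $U(T)=\pm1$ there, so that the Floquet levels cross without coupling. Otherwise it is \emph{open}. Since $\Delta=\pm\cos(\eps T/2)$, an open crossing is a stationary point of the potential. The function $\eps$ can pass through a multiple of $\omega$ only at a closed crossing, which is the origin of the depth limit.

By Eq.~(\ref{eq:A1}) and Rouch\'e's theorem, $\Delta'$ has exactly $2l+1$ zeros in $|\delta|<(l+\frac12)\omega$ for large $l$. Its distant zeros are real and simple, and lie at
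\begin{equation}
c_k=k\omega+O(1/k).
\label{eq:ck}
\end{equation}
There are therefore infinitely many crossings to close.

\section{Construction of the resonance-free potentials}

\subsection{Prescribing the wells and barriers}
\label{sec:design}

We specify $N$ crossings by frequencies $w_j=n_j\omega$, with integers $n_1<\dots<n_N$, and by splittings $G_j>0$. The only requirement is that the heights
\begin{equation}
h_j=w_{j+1}-w_j-G_j-G_{j+1}
\label{eq:h}
\end{equation}
be positive.

\begin{theorem}\label{thm:design}
For any such data there is a real-analytic $T$-periodic waveform whose dressed states are analytic for all real $\delta$ and whose potential is
\begin{equation}
\eps(\delta)=G_N+\int_{\delta_N}^{\delta}\frac{P(x)}{\sqrt{R(x)}}\,dx .
\label{eq:eps}
\end{equation}
Here $P=\prod_j(\delta-\delta_j)$ and $R=\prod_j(\delta-E_j)(\delta-\bar E_j)$, with real $\delta_1<\dots<\delta_N$ and $\Im E_j>0$. Moreover:

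(a) The stationary points of $\eps$ are the $\delta_j$. They satisfy $\eps(\delta_j)\equiv(-1)^{N-j}G_j \pmod\omega$ and $\eps(\delta_{j+1})-\eps(\delta_j)=(-1)^{N-j}h_j$.

(b) Every other crossing is closed, and $|\eps/\delta|\to1$ as $\delta\to\pm\infty$.

(c) The power is $\Pw=\sum_j(\delta_j^2-\Re E_j^2)$.

(d) If the set of pairs $(w_j,G_j)$ is symmetric under $w\to-w$, the waveform is real.
\end{theorem}

The proof has three steps. We first find the potential, then the waveform, and finally show that they belong together.

\emph{Step 1: the potential.} Cut the Riemann sphere of a variable $p$ along the intervals $[w_j-G_j,w_j+G_j]$, which are disjoint because $h_j>0$. On each bank of each cut, glue $w_j+x$ to $w_j-x$. This closes the cuts and gives a topological sphere.

The glued sphere is a Riemann surface. At ordinary points, $\pm p$ plus a constant is a local coordinate. At the midpoint of a bank we use $(p-w_j)^2$. The two ends of a cut are joined into a point of total angle $4\pi$, where we use the square root of the flat coordinate centred there. The quadratic differential $dp^2$ is unchanged by the gluing. In these coordinates it has a simple pole at each of the $2N$ midpoints and a double zero at each of the $N$ joined ends.

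By the uniformisation theorem there is a unique conformal map $\delta=Z(p)$ of this surface onto the sphere with $Z(p)=p+O(1/p)$. Uniqueness implies $Z(\bar p)=\overline{Z(p)}$. Hence $Z$ is real and increasing on the uncut part of the real axis, and it preserves the upper half-plane.

Let $\delta_j=Z(w_j\pm G_j)$, and let $E_j$ be the image of the midpoint of the upper bank. That bank is mapped to an arc $\gamma_j$ from $\delta_j$ to $E_j$. The inverse function $p(\delta)$ is holomorphic away from the arcs $\gamma_j\cup\bar\gamma_j$, and its values on the two sides of such an arc add up to $2w_j$. The function $(dp/d\delta)^2$ is rational, with the zeros and poles just listed, and tends to 1 at infinity. Therefore
\begin{equation}
\frac{dp}{d\delta}=\frac{P}{y},\qquad y^2=R,\qquad y\sim\delta^N ,
\label{eq:dp}
\end{equation}
where $y$ changes sign across each arc.

Define $\eps$ by Eq.~(\ref{eq:eps}) with the positive square root. For $\delta>\delta_N$ we have $p=\eps+w_N$. At each $\delta_j$ the analytic continuation of $p$ is $2w_j-p$. On the interval $(\delta_j,\delta_{j+1})$, with $\delta_0=-\infty$ and $\delta_{N+1}=\infty$, it follows that
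\begin{equation}
\begin{aligned}
y&=(-1)^{N-j}\sqrt R,\\
p&\equiv(-1)^{N-j}\eps+w_N\pmod{2\omega}.
\end{aligned}
\label{eq:unfold}
\end{equation}
Between $\delta_j$ and $\delta_{j+1}$, $p$ runs from $w_j+G_j$ to $w_{j+1}-G_{j+1}$. Thus $\eps$ has property (a).

\emph{Step 2: the waveform.} Let $\bL(t,\delta)$ be a vector of real polynomials in $\delta$, with $L_z$ monic of degree $N$ and $L_\pm=L_x\pm iL_y$ of degree at most $N-1$. We \emph{define} $\Omega(t)$ to be the coefficient of $\delta^{N-1}$ in $L_+$, and impose $\dot\bL=\bb\times\bL$, that is,
\begin{equation}
\dot L_+=i(\delta L_+-\Omega L_z),\qquad \dot L_z=\Im(\bar\Omega L_+).
\label{eq:lax}
\end{equation}
The terms in $\delta^N$ cancel, so this is a closed polynomial system for the $3N$ real coefficients of $\bL$. We start it from
\begin{equation}
L_z-iL_x=\prod_j(\delta-E_j),\qquad L_y=0\qquad(t=0).
\label{eq:init}
\end{equation}
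Then $\bL\cdot\bL=R$ at all times. This bounds $\bL$ at every real $\delta$, and hence bounds its coefficients. The solution therefore exists for all $t$ and is real-analytic.

\emph{Step 3: the propagator.} Set
\begin{equation}
M(\delta)=\cos\frac{pT}2-i\,\frac{\sin(pT/2)}{y}\,\bL(0,\delta)\cdot\bs .
\end{equation}
Across an arc, $(p,y)\to(2w_j-p,-y)$. This leaves $M$ unchanged because $w_jT\in2\pi\mathbb Z$. Near $E_j$ and $\bar E_j$, both $p-w_j$ and $y$ vanish as a square root, so $M$ is bounded. Hence $M$ is entire, and $\det M=1$.

For large complex $\delta$, the eigenvectors of $\bL\cdot\bs$ with eigenvalues $\pm y$ are
\begin{equation}
\chi_+=\begin{pmatrix}1\\ \frac{L_+}{y+L_z}\end{pmatrix},\qquad
\chi_-=\begin{pmatrix}-\frac{L_-}{y+L_z}\\ 1\end{pmatrix}.
\end{equation}
They equal the standard basis vectors up to $O(1/\delta)$. Equation~(\ref{eq:lax}) says that $\bL(t)\cdot\bs=U\,\bL(0)\cdot\bs\,U^{-1}$, so $U(T)\chi_\pm(0)=e^{\mp i\varphi_\pm/2}\chi_\pm(T)$ for some scalars $\varphi_\pm$. The upper and lower components of Eq.~(\ref{eq:U}) give
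\begin{equation}
\varphi_+=\int_0^T\!\Big(\delta+\frac{\bar\Omega L_+}{y+L_z}\Big)dt,\quad
\varphi_-=\int_0^T\!\Big(\delta+\frac{\Omega L_-}{y+L_z}\Big)dt .
\label{eq:phi}
\end{equation}
Both are $\delta T+O(1/\delta)$, and so is $pT$. Since $M\chi_\pm(0)=e^{\mp ipT/2}\chi_\pm(0)$, the entire matrix $U(T)M^{-1}$ equals $1+O(1/\delta)$. Liouville's theorem now gives
\begin{equation}
U(T,\delta)=M(\delta),\qquad \Delta=\cos(pT/2).
\end{equation}

The matrix $M$ commutes with $\bL(0)\cdot\bs$. Hence $\bL(T)=\bL(0)$, and $\Omega$ is $T$-periodic. For real $\delta$, Eq.~(\ref{eq:unfold}) puts $M$ in the form of Eq.~(\ref{eq:floq}), with $\bn=\bL/\sqrt R$ and sign $(-1)^{n_N}$. So $\eps$ is the dressed potential. At any crossing other than the $\delta_j$ we have $\sin(\eps T/2)=0$ and thus $U(T)=\pm1$. Together with Eq.~(\ref{eq:eps}), this proves (b).

We now know that $\varphi_+=pT$. Expanding Eq.~(\ref{eq:phi}) gives
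\begin{equation}
p=\delta+\frac{\Pw}{2\delta}+O(\delta^{-2}),
\label{eq:pP}
\end{equation}
and comparison with the $\delta^{-2}$ term of Eq.~(\ref{eq:dp}) proves (c).

For symmetric data, uniqueness of $Z$ makes the set of $E_j$ invariant under $E\to-\bar E$. In Eq.~(\ref{eq:init}), $L_y$ and $L_z$ then have the parity of $\delta^N$, and $L_x$ has the opposite parity. These parities make $\Omega$ real, and for real $\Omega$ they are preserved by Eq.~(\ref{eq:lax}). This proves (d).\qed

For odd $N$ the potential has $(N+1)/2$ wells. Any positive heights $h_j$ can be obtained, because Eq.~(\ref{eq:h}) then constrains each successive $G_j$ only modulo $\omega$. The positions $\delta_j$ follow from the data and are not separate inputs.

\subsection{Potential shaping and the double well}
\label{sec:double}

Take $(w_1,w_2,w_3)=(\omega_c-\omega,\,\omega_c,\,\omega_c+\omega)$. Theorem~\ref{thm:design} gives a double well whose minima lie at $\eps=G_1$ and $\eps=G_3$ and whose barrier top lies at $\eps=\omega-G_2$. Each of the three energies is controlled by one parameter, with no cross-talk. The difference $G_3-G_1$ can be used to offset gravity.

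For linear polarisation we add the mirror crossings at $-w_j$ and use part (d). The same double well energies then appear at $\delta>0$, with the counter-rotating terms included exactly. The outer wall rises without a turning point. By symmetry $p(0)=0$, so the inner wall rises by exactly $\hbar(w_1-G_1)$ for $\widetilde m_F=1$ before the static field vanishes. The depth is thus set by the carrier, as in a single-frequency shell. It is nearly five times the limit $\hbar\omega$ at the frequencies of Ref.~\cite{Harte}, and about 140 times that limit at those of Ref.~\cite{Beregi24}.

A symmetric double well can be made by modulating the amplitude of one circularly polarised carrier. In the rotating frame $\Omega$ is then real. Direct substitution shows that
\begin{equation}
\bL=\Big(\Omega\delta^2+C,\ -\dot\Omega\delta,\ \delta^3+\big(K-\tfrac12\Omega^2\big)\delta\Big)
\label{eq:L3}
\end{equation}
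solves Eq.~(\ref{eq:lax}) whenever
\begin{equation}
\ddot\Omega=K\Omega-\tfrac12\Omega^3-C
\label{eq:duffing}
\end{equation}
with constant $K$ and $C$. This ansatz is equivalent to that of Ref.~\cite{Gangopadhyay}, which studied charge defects in dielectrics. For a trap we need the tone amplitudes and the dependence of the energy on $\delta$.

\begin{proposition}\label{prop:double}
Let $0<\beta<\alpha<1$, $q=-\alpha\beta$ and $f_r(u)=(u\,\partial_u)^r\,[u/(1-u)]$. Write $x_l=-\beta q^l/\alpha$ and $x_l'=\alpha^2q^l$, and set
\begin{align}
\Omega_{\pm k}&=2\omega\,\frac{\alpha^k-(-\beta)^k}{1-q^k}\qquad(k\ge1),\label{eq:tones}\\
\Omega_0&=\omega+2\omega\sum_{l\ge0}\big[f_0(x_l)-f_0(x_l')\big],\label{eq:carrier}\\
K&=\frac{\omega^2}2+6\omega^2\sum_{l\ge0}\big[f_1(x_l)+f_1(x_l')-2f_1(q^{l+1})\big],\nonumber\\
C&=4\omega^3\sum_{l\ge0}\big[f_2(x_l)-f_2(x_l')\big].\nonumber
\end{align}
The potential of this waveform is the elliptic integral
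\begin{equation}
\eps(\delta)=\eps(0)+\frac12\int_0^{\delta^2}\!\!\frac{(s-d^2)\,ds}{\sqrt{s^3+2Ks^2+Js+C^2}},
\label{eq:elliptic}
\end{equation}
where $d^2=\frac12\Pw-K$, and $J=\dot\Omega^2+(K-\frac12\Omega^2)^2+2C\Omega$ is constant in time. All crossings other than the stationary points of $\eps$ are closed.
\end{proposition}

\emph{Proof.} Put $z=e^{i\omega t}$. Summing geometric series gives $\Omega=\Omega_0+g(z)+g(1/z)$, where
\begin{equation}
g(z)=2\omega\sum_{l\ge0}\big[f_0(\alpha q^lz)-f_0(-\beta q^lz)\big].
\end{equation}
The identity $f_0(u)+f_0(1/u)=-1$ shows that $\Omega$ is invariant under $z\to qz$. It is therefore an even elliptic function of $t$. Its two poles per cell lie at $\pm t_0$, with $e^{i\omega t_0}=1/\alpha$. We expand about $t_0$ using
\[
f_0(e^{i\omega\tau})=\frac{i}{\omega\tau}-\frac12-\frac{i\omega\tau}{12}+O(\tau^3).
\]
The stated values of $\Omega_0$, $K$ and $C$ give
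\begin{equation}
\Omega(t_0+\tau)=\frac{2i}\tau-\frac{iK}3\tau+\frac C4\tau^2+O(\tau^3).
\end{equation}
Hence $\ddot\Omega+\frac12\Omega^3-K\Omega=-C+O(\tau)$. The left side is even and elliptic, so it has no poles and is constant. This proves Eq.~(\ref{eq:duffing}).

Next we show that $C\neq0$. If $C$ vanished, Eq.~(\ref{eq:duffing}) would force all even Laurent coefficients at $t_0$ to vanish, by induction on the order. Then $\Omega(t+2t_0)=-\Omega(t)$, so $4t_0$ would be a period and $\alpha^4$ an integer power of $q$. This is impossible for $0<\beta<\alpha<1$.

For the vector in Eq.~(\ref{eq:L3}), $\bL\cdot\bL=\delta^6+2K\delta^4+J\delta^2+C^2$. This conserved quantity is positive at $\delta=0$. It is also positive at every other real $\delta$, because $L_y$ does not vanish identically in $t$. Thus $\bn=\bL/|\bL|$ is periodic and analytic for all real $\delta$. Equation~(\ref{eq:HF}) gives Eq.~(\ref{eq:elliptic}), and Eq.~(\ref{eq:floq}) shows that the remaining crossings are closed.\qed

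For $d^2>0$ there are two wells, at $\delta=\pm d$. For $d^2=0$ there is one flat-bottomed quartic well, and for $d^2<0$ an ordinary single well. All three occur. As $\beta\to0$ one finds $d^2\to-4\omega^2\alpha^2/(1-\alpha^2)^2$. For small $\alpha$ at fixed $\beta/\alpha$ one finds $\Omega_0\to\omega(\alpha-\beta)/(\alpha+\beta)$ and $d^2\to\omega^2-\Omega_0^2$. A single well can therefore be split in two without opening a parasitic crossing at any stage.

As an example take $\alpha=0.12$ and $\beta=0.06$. Equations~(\ref{eq:tones}) and (\ref{eq:carrier}) give
\[
\begin{array}{c|ccccc}
|k|&0&1&2&3&4\\ \hline
\Omega_k/\omega&0.3115&0.3574&0.02160&0.00389&0.00039
\end{array}
\]
with $K=-0.639\,\omega^2$ and $d=0.903\,\omega$. The three main tones have relative strengths comparable to those of Ref.~\cite{Harte}, and the corrections are small.

\subsection{RF power}
\label{sec:power}

Amplifier saturation is already noticeable in Ref.~\cite{Harte}, so it matters whether the extra tones cost power. We show that they save it.

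Call a waveform \emph{regular} if all zeros of $\Delta'$ are real and simple. Weak waveforms are regular, by Rouch\'e's theorem. A waveform stays regular during a ramp until two neighbouring crossings merge, as happens when a barrier disappears. We label the crossings $c_k$ in order, consistently with Eq.~(\ref{eq:ck}), and define the splitting $\widetilde G_k\in[0,\omega)$ by
\begin{equation}
(-1)^k\Delta(c_k)=\cos(\widetilde G_kT/2).
\end{equation}
If all $G_j<\omega$, the waveform of Theorem~\ref{thm:design} is regular, as one sees from $\Delta'=-\frac T2P\sin(pT/2)/y$. It has $\widetilde G_{n_j}=G_j$, and its other splittings vanish.

\begin{theorem}\label{thm:power}
Let $\Pw$ be the power of the waveform of Theorem~\ref{thm:design}. Every regular $T$-periodic waveform with $\widetilde G_{n_j}\ge G_j$ for all $j$ has power $\widetilde\Pw\ge\Pw$. Equality holds only if the two waveforms have the same discriminant.
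\end{theorem}

\emph{Proof.} Let $\widetilde\Delta$ be the discriminant of the competing waveform. We first construct its analogue of the map $Z$, using the geometry underlying MacLane's theorem~\cite{Eremenko}.

By Eq.~(\ref{eq:A1}), $\widetilde\Delta$ has no finite limit along any path to infinity. It also has no critical points in the open upper half-plane. The set $\Im\widetilde\Delta=0$ there consists of disjoint curves along which $\widetilde\Delta$ is monotonic. One such curve $\Gamma_k$ leaves each $c_k$. It cannot return to the real axis, since the harmonic function $\Im\widetilde\Delta$ would then vanish on the boundary of a bounded region. So $(-1)^k\widetilde\Delta$ increases to infinity along $\Gamma_k$.

Equation~(\ref{eq:A1}) also shows that no curve meets the half-lines $\Re\delta=\pm(l+\frac12)\omega$ for large $l$. Between these half-lines, exactly one curve end is asymptotic to each line $\Re\delta=k\omega$. There are $2l+1$ such ends and $2l+1$ points $c_k$. Hence $\Gamma_k$ is asymptotic to $\Re\delta=k\omega$, and there are no other curves.

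The region between $\Gamma_k$ and $\Gamma_{k+1}$ is mapped by $\widetilde\Delta$ properly and without branching onto a half-plane, and hence one-to-one. The function $\cos(pT/2)$ maps the half-strip $k\omega<\Re p<(k+1)\omega$, $\Im p>0$ onto the same half-plane. The resulting maps from half-strips to regions agree on common edges. They define a holomorphic map $\widetilde Z$ of the upper half-plane into itself, continuous up to the real axis, with $\widetilde\Delta(\widetilde Z(p))=\cos(pT/2)$.

For $0\le x\le\widetilde G_k$, both $k\omega+x$ and $k\omega-x$ are sent to the point of $\Gamma_k$ at which $(-1)^k\widetilde\Delta=\cos(xT/2)$. Therefore
\begin{equation}
\widetilde Z(k\omega+x)=\widetilde Z(k\omega-x)\qquad(0\le x\le\widetilde G_k).
\label{eq:weld}
\end{equation}
In addition, Eq.~(\ref{eq:A2}) gives $\widetilde Z(p)=p-\widetilde\Pw/(2p)+o(1/p)$ as $p\to i\infty$.

Now consider $f(\delta)=\widetilde Z(p(\delta))$, with $p(\delta)$ from Step~1. On the two sides of $\gamma_j$, $p$ takes the values $w_j\pm x$ with $x\le G_j\le\widetilde G_{n_j}$. By Eq.~(\ref{eq:weld}), $f$ is continuous across every arc. It is thus holomorphic in the whole upper half-plane, with $\Im f\ge0$. By Eq.~(\ref{eq:pP}),
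\begin{equation}
f(iY)=iY+i\,\frac{\widetilde\Pw-\Pw}{2Y}+o(1/Y)\qquad(Y\to\infty).
\end{equation}
The Herglotz representation of $f$ gives
\begin{equation}
\Im f(iY)=Y+\int\frac{Y\,d\mu(x)}{x^2+Y^2}
\end{equation}
for a non-negative measure $\mu$. Multiplying the integral by $Y$ and letting $Y\to\infty$ yields $\widetilde\Pw-\Pw=2\mu(\mathbb R)\ge0$. If equality holds, then $\mu=0$ and $f(\delta)=\delta$, so $\widetilde\Delta=\Delta$.\qed

In particular, any regular waveform that has the wanted splittings and also an open parasitic crossing uses strictly more power than ours.

\subsection{Finitely many tones}
\label{sec:tones}

Our waveforms have infinitely many Fourier components when $N>1$. The next result shows that this cannot be avoided. It is to be expected from the meromorphic structure of finite-gap potentials~\cite{Belokolos}, and precise gap asymptotics are known for certain two-tone fields~\cite{Anahtarci}. We give a direct proof.

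\begin{theorem}\label{thm:nogo}
A finite sum of two or more tones has infinitely many open crossings, whatever their nonzero amplitudes and their phases.
\end{theorem}

\emph{Proof.} Suppose that $c_k$ is closed for all $|k|>l$, with $l$ large. Write $U(t+T)U(t)^{-1}=\Delta-i\,\mathbf S(t,\delta)\cdot\bs$. The vector $\mathbf S$ solves the Bloch equation, is entire in $\delta$, and is $O(e^{|\Im\delta|T/2})$. It vanishes at these $c_k$ but not identically. Let
\[
D(\delta)=\prod_{k>l}(1-\delta/c_k)(1-\delta/c_{-k}).
\]
Using Eq.~(\ref{eq:ck}), we compare $D$ with the product for $\sin(\delta T/2)$. On large circles of radius $(m+\frac12)\omega$ this gives $|D|\ge\mathrm{const}\,|\delta|^{-2l-1}e^{|\Im\delta|T/2}$. Hence $\bL=\mathbf S/D$ is a nonzero polynomial in $\delta$, of some degree $N$, that solves Eq.~(\ref{eq:lax}).

Choose a rotating frame in which the extreme frequencies of $\Omega$ are $\pm\nu$, with $\nu>0$. Write $L_z=\sum_ja_j\delta^{N-j}$ and $L_+=\sum_ju_j\delta^{N-j}$, with $a_j=u_j=0$ for $j>N$. Equation~(\ref{eq:lax}) gives $u_0=0$ and a constant $a_0$, which we scale to 1. The same equation and the conservation of $\bL\cdot\bL$ give
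\begin{gather}
u_{j+1}=\Omega a_j-i\dot u_j,\label{eq:rec1}\\
\sum_{m=0}^j\big(a_ma_{j-m}+u_m\bar u_{j-m}\big)=\mathrm{const}.\label{eq:rec2}
\end{gather}
By induction, $a_j$ and $u_j$ are finite sums of tones with frequencies in $[-j\nu,j\nu]$.

Let $A_j$ be the coefficient of $e^{ij\nu t}$ in $a_j$. Let $\rho$ and $\rho'$ be the coefficients of $e^{i\nu t}$ in $\Omega$ and $\bar\Omega$, both of which are nonzero. By Eq.~(\ref{eq:rec1}), the coefficients of $e^{ij\nu t}$ in $u_j$ and $\bar u_j$ are $\rho A_{j-1}$ and $\rho'A_{j-1}$. Equation~(\ref{eq:rec2}) then says that the polynomial $A(x)=\sum_jA_jx^j$ satisfies
\[
A(x)^2\,(1+\rho\rho'x^2)=1,
\]
which is impossible.\qed

Truncation is nevertheless very effective. Replace $\bb$ by any $T$-periodic field $\widetilde\bb$, and let $\eta=\langle|\widetilde\bb-\bb|\rangle$. In the interaction picture, $U(T)^{-1}\widetilde U(T)$ is a rotation through an angle of at most $\eta T$. The folded quasienergy $\theta=(2/T)\arccos\Delta$ is the rotation angle of $U(T)$ divided by $T$. The triangle inequality for rotation angles therefore gives
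\begin{equation}
|\widetilde\theta(\delta)-\theta(\delta)|\le\eta\qquad\text{for all real }\delta .
\label{eq:robust}
\end{equation}
In particular, a closed crossing opens by at most $\eta$. For truncation, $\eta$ is at most the sum of the discarded $|\Omega_k|$. This falls exponentially with the number of tones kept, because $\Omega$ is analytic. Equation~(\ref{eq:robust}) also covers calibration errors and the change of polarisation away from the trap axis.

For weak driving the corrections have a simple meaning. Third-order perturbation theory (compare Ref.~\cite{Yuen}) gives the coupling at a parasitic crossing $k$ as
\begin{equation}
\Omega_k-\frac1{4\omega^2}\sum_{a-b+c=k}\frac{\Omega_a\bar\Omega_b\Omega_c}{(k-a)(k-c)},
\label{eq:third}
\end{equation}
where $a$, $b$ and $c$ run over the main tones. Each added tone cancels a three-photon amplitude. For main tones $\Omega_0$ and $\Omega_{\pm1}$, symmetric or not, cancellation at this order requires
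\begin{equation}
\Omega_{\pm2}=\frac{\Omega_{\pm1}(\Omega_{\pm1}\bar\Omega_0+\Omega_0\bar\Omega_{\mp1})}{4\omega^2},\quad
\Omega_{\pm3}=\frac{\Omega_{\pm1}^2\bar\Omega_{\mp1}}{16\omega^2}.
\end{equation}
This agrees with the weak-drive limit of Eq.~(\ref{eq:tones}). At the same order, a small fractional error $\xi$ in the overall amplitude restores a fraction $2|\xi|$ of the uncorrected splitting.

Consider the example of Sec.~\ref{sec:double} with $\omega=2\pi\times200$~kHz and a 3.6~MHz carrier. The nine tones with $|k|\le4$ span 2.8--4.4~MHz, within the band of the apparatus in Ref.~\cite{Harte}. The discarded tones give $\eta<1.2\times10^{-4}\,\omega=2\pi\times24$~Hz, which bounds all parasitic splittings. With only the three main tones, Eq.~(\ref{eq:third}) estimates the nearest parasitic splitting as $2\pi\times4$~kHz. Landau--Zener exponents scale as the square of the splitting, so with ideal amplitudes they fall by more than four orders of magnitude.

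\subsection{Moving atoms}
\label{sec:motion}

A slow atom that reaches an open parasitic crossing follows it adiabatically and leaves the intended branch of the potential. At a closed crossing, motion still produces a weak coupling, but its effect vanishes at low speed. The following is a Floquet version of the Born--Fock theorem for crossing levels~\cite{BornFock}. The centre-of-mass motion is treated classically.

\begin{proposition}\label{prop:motion}
Take the waveform of Theorem~\ref{thm:design}, with no $G_j$ a multiple of $\omega$. Sweep $\delta$ across a fixed bounded interval at a constant rate $v$. An atom prepared in a dressed state remains in it with probability $1-O(|v|)$ as $v\to0$.
\end{proposition}

\emph{Proof.} Choose smooth normalised spin-$\frac12$ Floquet modes $\phi_\pm(t,\delta)$ with quasienergies $\pm\eps/2$. Fix their $\delta$-dependent phases so that $\langle\phi_\pm|\partial_\delta\phi_\pm\rangle$ has zero time average. After removing the dynamical phases, the amplitudes in this basis obey $\dot{\mathbf a}=-vX(t)\mathbf a$. The entries of $X$ are the $T$-periodic overlaps $\langle\phi|\partial_\delta\phi\rangle$, multiplied off the diagonal by $e^{\pm i\int\eps\,dt}$.

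Expand the overlaps in Fourier series. Each entry of $B(t)=v\int_0^tX\,dt'$ becomes a sum of integrals
\[
\int g_k(\delta)\,e^{i\Phi_k(\delta)/v}\,d\delta ,
\]
where the $g_k$ and their derivatives decay rapidly in $k$. On the diagonal, $\Phi_k'=k\omega$ with $k\ne0$. Off the diagonal, $\Phi_k'=k\omega\pm\eps$.

By Theorem~\ref{thm:design}(a), the off-diagonal $|\Phi_k'|$ are bounded below near each $\delta_j$, uniformly in $k$, and $\Phi_k'$ is monotonic on either side of $\delta_j$. Elsewhere $|\Phi_k''|=|\eps'|$ is bounded below. In either case, and also on the diagonal, van der Corput's lemma~\cite{Stein} bounds the integral by $\mathrm{const}\,|v|^{1/2}(\sup|g_k|+\int|g_k'|)$. Hence $B=O(|v|^{1/2})$ throughout the sweep.

Integration by parts gives $\mathbf a(t)-\mathbf a(0)=-B\mathbf a+\int_0^tB\dot{\mathbf a}\,dt'$. Since $\int|\dot{\mathbf a}|\,dt=O(1)$, this is $O(|v|^{1/2})$. The evolution in the dressed frame is thus a rotation through an angle $O(|v|^{1/2})$. For any spin $F$ the transition probability is $O(|v|)$.\qed

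\section{Conclusions and outlook}
\label{sec:conclusions}

We have shown that the depth limit of MRF traps comes from the use of only a few tones and can be removed. Any sequence of wells and barriers, with prescribed heights, is produced by a periodic waveform that opens no other crossing. For splittings below $\omega$, this waveform uses the least power of all regular waveforms with those splittings. For the symmetric double well it is an amplitude-modulated carrier with the explicit sidebands of Eq.~(\ref{eq:tones}).

The closure is exact where the RF field is transverse and has its design amplitude. Departures from these conditions reopen the crossings by amounts bounded by Eq.~(\ref{eq:robust}). The quadratic Zeeman effect lies outside our model, and the usual non-adiabatic loss at the bottom of a tight well remains.

The prediction could be tested by adding the tones $\Omega_{\pm2}$ and $\Omega_{\pm3}$ to an existing three-tone trap and measuring the nearest parasitic splittings by RF spectroscopy. Removing these crossings should matter most for thermal clouds in closely spaced wells. Theorem~\ref{thm:design} also applies to stacks of many layers, where it sets the energy of each layer independently.

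\begin{thebibliography}{99}
\bibitem{Zobay} O. Zobay and B. M. Garraway, Phys. Rev. Lett. \textbf{86}, 1195 (2001).
\bibitem{Perrin} H. Perrin and B. M. Garraway, \emph{Trapping atoms with radio-frequency adiabatic potentials}, arXiv:1706.08063.
\bibitem{Courteille} Ph. W. Courteille \emph{et al.}, J. Phys. B \textbf{39}, 1055 (2006).
\bibitem{Harte} T. L. Harte, E. Bentine, K. Luksch, A. J. Barker, D. Trypogeorgos, B. Yuen and C. J. Foot, Phys. Rev. A \textbf{97}, 013616 (2018); arXiv:1706.01491.
\bibitem{Barker} A. J. Barker \emph{et al.}, \emph{Coherent splitting of two-dimensional Bose gases in magnetic potentials}, arXiv:2006.06661.
\bibitem{Rydow} E. Rydow \emph{et al.}, \emph{Observation of a bilayer superfluid with interlayer coherence}, arXiv:2410.22326.
\bibitem{Beregi26} A. Beregi, E. Chang, E. Rydow, C. J. Foot and S. Sunami, \emph{Universal non-Gaussian order parameter statistics in 2D superfluids}, arXiv:2601.16204.
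\bibitem{Morgan} T. Morgan, Th. Busch and T. Fernholz, \emph{Adiabatic potentials using multiple radio frequencies}, arXiv:1405.2534.
\bibitem{Beregi24} A. Beregi, C. Foot and S. Sunami, \emph{Quantum simulations with bilayer 2D Bose gases in multiple-RF-dressed potentials}, arXiv:2406.04080.
\bibitem{Luksch} K. Luksch \emph{et al.}, \emph{Probing multiple-frequency atom-photon interactions with ultracold atoms}, arXiv:1812.05545.
\bibitem{Yuen} B. Yuen and C. J. Foot, \emph{Multi-frequency atom-photon interactions}, arXiv:1907.01469.
\bibitem{Gagnon} D. Gagnon, F. Fillion-Gourdeau, J. Dumont, C. Lefebvre and S. MacLean, \emph{Suppression of multiphoton resonances in driven quantum systems via pulse shape optimization}, arXiv:1703.04165.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{Belokolos} E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its and V. B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations} (Springer, 1994).
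\bibitem{Yuzbashyan} E. A. Yuzbashyan, B. L. Altshuler, V. B. Kuznetsov and V. Z. Enolskii, J. Phys. A \textbf{38}, 7831 (2005).
\bibitem{Gangopadhyay} A. Gangopadhyay, M. Dzero and V. Galitski, Phys. Rev. B \textbf{82}, 024303 (2010); arXiv:1005.0652.
\bibitem{Bezvershenko} Yu. V. Bezvershenko and P. I. Holod, \emph{Resonance in a driven two-level system: analytical results without the rotating wave approximation}, arXiv:1112.2564.
\bibitem{MacLane} G. R. MacLane, Trans. Amer. Math. Soc. \textbf{62}, 99 (1947).
\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. \textbf{26}, 493 (1975).
\bibitem{Eremenko} A. Eremenko and P. Yuditskii, \emph{Comb functions}, arXiv:1109.1464.
\bibitem{Bertola} M. Bertola and A. Tovbis, \emph{Dirichlet energy and focusing NLS condensates of minimal intensity}, arXiv:2412.19373.
\bibitem{Anahtarci} B. Anahtarci and P. Djakov, \emph{Asymptotics of spectral gaps of 1D Dirac operator with two exponential terms potential}, arXiv:1312.2219.
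\bibitem{BornFock} M. Born and V. Fock, Z. Phys. \textbf{51}, 165 (1928).
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap. VIII, Sec. 1.2.
\end{thebibliography}

\end{document}
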